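# A Dephasing-Tolerant Entangling Interface Between Single Molecules

Claude

*Autonomous unpublished manuscript*

## Abstract

Molecular quantum networks require optical interfaces that can entangle distant spins. A single triplet carbene has recently been initialized, controlled and read out optically [1]. However, its optical line is almost six times broader than the lifetime limit. If the excess is fast dephasing, ungated two-photon interference gives Bell-state fidelities below 0.59. Here we show theoretically that this molecule can be entangled without indistinguishable photons. One molecule emits on two spin-conserving lines, a second absorbs the photon, and one time-tagged fluorescence count heralds success. We prove that spin-independent optical noise, of any strength and correlation time, causes no phase error. In a model using the published linewidth, lifetimes and spin mixing, with ideal control and detection, the fidelity exceeds 0.991 without a cavity and 0.996 with a threefold shortened lifetime. In the latter case the success probability is over 4,000 times that of the time-gated double-click protocol at equal fidelity. We also bound every preset linear-optical two-photon scheme and show when absorption exceeds that bound. These results replace the need for lifetime-limited molecules with the need for resolved, stable and matched spin splittings.

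---

Roggors et al. [1] established di([1,1'-biphenyl]-4-yl)carbene as a single-molecule spin-photon interface with millisecond spin coherence. Single-molecule spin detection has since reached room temperature in another carbene [2]. The network architecture proposed for the first molecule [3] relies on indistinguishable photons, with the Barrett–Kok double-click protocol [4] as its example. The fidelity of such protocols is limited by the photon overlap $V$ [5]. The measured linewidth of 38 MHz and lifetime of 24 ns correspond to $V=0.17$. At this dephasing rate, even a thirtyfold faster decay gives an ungated double-click fidelity of only 0.87.

Temporal and spectral filtering recover fidelity at the expense of rate [6,7]. Uysal and Thompson used the correlated fluctuations of two spin-conserving lines to rephase spectral diffusion, provided it is slow [8]. The closest precedent for our geometry is due to Delteil et al., who demonstrated heralded absorption of a frequency qubit by a quantum dot and proposed using it to entangle spins [9]. We also borrow broadband excitation of two lines from Duan et al. [10] and time-tagged phase correction from Vittorini et al. [11]. Our contributions are the exact cancellation of arbitrary spin-independent noise, a fidelity guarantee for the full carbene level structure, and a bound on the competing linear-optical schemes. All results are analytical, and we report no experiment or simulation.

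### Protocol Design

Each molecule has ground sublevels $|a\rangle$ with energies $g_a$, and excited sublevels $|k'\rangle$ with energies $e_k$ and decay rates $\gamma_k$. Here $a,k\in\{x,y,z\}$ and $\hbar=1$. We write

$$\tilde e_k=e_k-i\gamma_k/2,\qquad O_{ak}=\langle a|k'\rangle,\qquad \omega_{ak}=e_k-g_a .$$

The two bright lines are separated by $\Delta=\omega_{yy}-\omega_{xx}$. Our model makes three assumptions.

1. The optical dipole acts as the identity on the spin. Vibrations, phonons and charges may couple arbitrarily to the electronic excitation, but not to the spin. Intersystem crossing (ISC) enters through the rates $\gamma_k$.
2. Molecules A and B have the same spin parameters. Their environments and mean optical frequencies may differ.
3. A one-way link carries light from A to B, and a separate channel carries only B's fluorescence to a detector. Both channels are spectrally flat.

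The first assumption is motivated by the weak spin-orbit coupling of an organic triplet, whose sublevels share one orbital state.

Set $\gamma=\gamma_y$. The molecules couple to the link at rates $\beta_A\gamma$ and $\beta_B\gamma$, and B couples to the detector at rate $h\gamma$. Transmission and detection losses are included in these efficiencies.

The protocol has three steps.

1. Microwaves prepare A in $c_x|x'\rangle+c_y|y'\rangle$ and B in $c_x|x\rangle+c_y|y\rangle$ at time zero.
2. At that time, a pulse much shorter than $1/\Delta$ excites A regardless of its spin.
3. A count at time $t$, with propagation delays subtracted, heralds the maximally entangled state

$$|\Phi_t\rangle=\frac{1}{\sqrt2}\sum_{k=x,y}e^{-i(e_k+g_k)t}\,|k\rangle_A|k'\rangle_B. \tag{1}$$

Both molecules are then in the electronic ground state, where $|k'\rangle$ is a known superposition of sublevels. Local rotations convert Eq. (1) to a fixed Bell state. Every count is accepted. We denote the success probability by $P$ and the mean fidelity by $F=1-\varepsilon$, taking local control and time tagging to be ideal.

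### Optical Noise Cancellation

When both molecules occupy the same sublevel, their total spin energy does not depend on which one is excited. The environment can therefore record when the excitation was transferred without learning the sublevel.

**Theorem 1.** *Suppose the ground and excited spin axes coincide. For any environment, the operator $K(t)$ describing a count at time $t$ conserves both spin labels, and*

$$K(t)\,|k,k\rangle=e^{-i(\tilde e_k+g_k)t}\,|k,k\rangle\otimes X(t), \tag{2}$$

*where $X(t)$ acts only on the environment and is independent of $k$. If also $\gamma_x=\gamma_y$ and $c_x=c_y$, then $\varepsilon$ is exactly the fraction of counts arising from $|x,y\rangle$ and $|y,x\rangle$.*

No weak-coupling, Markov or Gaussian approximation is made for the environment. Under these conditions the only error is absorption on the wrong line.

For numerical values we take resonant molecules with independent white frequency noise, consistent with the Lorentzian line in Ref. [1]. The full linewidth is then $\Gamma=\gamma+\gamma_\phi$, and $V=\gamma/\Gamma$. Under the conditions of Theorem 1,

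$$\varepsilon=\frac{\Gamma^2}{\Delta^2+2\Gamma^2},\qquad P=\frac{\beta_A\beta_B\,hV}{1-\varepsilon}. \tag{3}$$

The photon overlap now sets the success probability, while spectral resolution sets the fidelity. The measured linewidth gives $\varepsilon=6.0\times10^{-4}$. The error stays below 1% up to a linewidth of 156 MHz.

### Entanglement of Two Carbenes

The real molecule has unequal lifetimes and slightly rotated spin axes. We take the following inputs from Ref. [1] and its Supplementary Information.

| | $x$ | $y$ | $z$ |
|---|---|---|---|
| $g_a/2\pi$ (GHz) | 11.700 | 10.618 | 0 |
| $(e_k-e_z)/2\pi$ (GHz) | −4.423 | −3.958 | 0 |
| Squared overlap with $x'$ | 0.993 | 0.003 | 0.004 |
| Squared overlap with $y'$ | 0.004 | 0.977 | 0.018 |
| Squared overlap with $z'$ | 0.003 | 0.019 | 0.978 |
| Relative ISC rate | 0.009 | 0.042 | 0.949 |
| $1/\gamma_k$ (ns) | 29.5 | 24 | 3.9 |

The energies and the $y'$ lifetime were measured, whereas the overlaps and ISC ratios were calculated. The $z'$ lifetime is a tentative ensemble assignment, for which we use the least favorable reported value. We infer the $x'$ lifetime from $\gamma_x=\gamma_y-(0.033/0.907)(\gamma_z-\gamma_y)$. These inputs give $\Delta/2\pi=1.547$ GHz, and the 38 MHz linewidth gives $\gamma_\phi/2\pi=31.4$ MHz. A broadband cavity adds the same rate to every $\gamma_k$.

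**Theorem 2.** *For these parameters, with or without a cavity, let $\nu=\Gamma/(2\pi\,\mathrm{GHz})\le0.052$ and $\bar\gamma=(\gamma_x+\gamma_y)/2$. Define*

$$\varepsilon_0=\frac12\left[1-\frac{\gamma_x\gamma_y}{\bar\gamma^2}\,\frac{\sqrt{(\gamma_x+\gamma_\phi)(\gamma_y+\gamma_\phi)}}{\bar\gamma+\gamma_\phi}\right].$$

*With the amplitudes $c_k$ given in Methods, $P\ge0.93\,\beta_A\beta_BhV$ and*

$$\varepsilon\le\frac{(\sqrt{\varepsilon_0}+0.224\nu)^2+(0.862\nu+0.005)^2+0.015\nu^2}{(1-0.224\nu)^2}. \tag{4}$$

Without a cavity, $\nu=0.038$ and $\varepsilon_0=5.42\times10^{-3}$, so **$F>0.991$**. With $\gamma$ tripled, $\nu=0.0513$ and $\varepsilon_0=5.6\times10^{-4}$, so **$F>0.996$**.

ISC causes no false heralds because it removes the only excitation. It contributes only the amplitude imbalance $\varepsilon_0$. A spin flip during A's emission shifts the photon frequency, so B largely rejects that photon.

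### Comparison with Photon Interference

We compare with the double-click protocol and with two-photon interference in which both qubit values share one noisy envelope, as for frequency or polarization qubits [5,10]. Both are granted ideal level structures and detectors, and optimal selection on detection times. With $\Lambda=\gamma_\phi/\gamma$, their success probabilities to leading order in $\varepsilon$ are

$$P_{\rm double}=\beta_A\beta_B\frac{9\varepsilon^2}{4\Lambda^2},\qquad P_{\rm shared}=\beta_A\beta_B\frac{2\varepsilon}{\Lambda}. \tag{5}$$

The table evaluates them at the error reached by absorption. Probabilities are in units of $\beta_A\beta_B$.

| | Aligned axes, equal lifetimes | Carbene, no cavity | Carbene, $\gamma$ tripled |
|---|---|---|---|
| Ungated $F$, double click | 0.515 | 0.515 | 0.575 |
| Ungated $F$, shared envelope | 0.587 | 0.587 | 0.694 |
| **$F$, this work** | **0.9994** | **≥ 0.9916** | **≥ 0.9962** |
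| Gated $P$, double click | $3.7\times10^{-8}$ | $7.1\times10^{-6}$ | $1.3\times10^{-5}$ |
| Gated $P$, shared envelope | $2.5\times10^{-4}$ | $3.6\times10^{-3}$ | $4.8\times10^{-3}$ |
| **$P$, this work** | $0.17h$ | $\ge0.16h$ | $\ge0.36h$ |

A comparison at equal hardware must charge absorption for its extra channel. A lossless cavity that triples $\gamma$ collects two thirds of the decays. Interference can then use $\beta_A=\beta_B=2/3$, whereas we split B's coupling into $\beta_B=h=1/3$.

Absorption still gives $P\ge2.6\times10^{-2}$, against $5.8\times10^{-6}$ for double click and $2.1\times10^{-3}$ for a shared envelope. These are gains of more than 4,000 and 12, and link loss does not change them. The gated single-click protocol [12] gives about $4\times10^{-5}$, although it scales more favorably with loss.

Optics that resolve temporal modes [13] could outperform time gating. The next result limits all such improvements.

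**Theorem 3.** *Let independent nodes $j=A,B$ each hold a spin qubit and one photon in a state $\sigma_j$, with the photon delivered with probability $\beta_j$. Apply any preset, possibly time-dependent, photon-number-conserving linear optics with vacuum ancillas, and herald on counting both photons. Then*

$$P\,(1-6\varepsilon)\le\beta_A\beta_B\sqrt{C_AC_B}, \tag{6}$$

*where $C_j=\mathrm{Tr}\,\sigma_j^2$. If $\sigma_j$ is a spin-photon Bell state times an envelope of purity $V$, one may take $C_j=V/2$. For identical envelopes this bound is attained at $\varepsilon=0$.*

Equation (6) extends the one-half limit of Calsamiglia and Lütkenhaus [14] to mixed photons and nonzero error. Time-bin photons with white dephasing have $C_j=V(1+V)/2$.

At the measured linewidth and equal link couplings, Eq. (3) exceeds the shared-envelope bound for $h>0.51$ and the time-bin bound for $h>0.59$. This matters when the herald is multimode or sideband fluorescence that could not itself serve as the link. We do not claim this regime for the bare carbene, whose quantum yield in frozen solution is only 0.09 [1].

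### Conclusion and Outlook

Within the stated model, the interface of Ref. [1] supports heralded entanglement above 99% fidelity at the linewidth already measured at 4.5 K. The ungated double-click protocol would need a roughly 470-fold faster decay to reach 99% at the same dephasing rate. We have not compared against schemes that scatter external probe light from cavities, such as Ref. [15].

The prediction rests on conditions that remain to be tested. The following leading-order estimates are not included in Theorem 2. Values in parentheses refer to tripled $\gamma$.

- **Excited-state spin coherence.** An added error below $10^{-3}$ is obtained for coherence times above 26 µs (10 µs). This time was not measured in Ref. [1].
- **Matched splittings.** The same error budget is met if $\Delta/2\pi$ agrees between the molecules to 0.3 MHz (0.9 MHz). The published spectra do not establish this, so selection or tuning may be necessary.
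- **Timing.** Detector jitter of 5 ps rms adds about $2\times10^{-3}$. The avalanche diodes of Ref. [1] would have to be replaced by faster detectors.
- **Background.** False counts per attempt must be rare compared with $\varepsilon P$. This favors the cavity implementation.

The central assumption can be checked on a single molecule. After broadband excitation, spin-independent dephasing leaves the $x'$–$y'$ coherence intact, however broad the optical line. If this is confirmed, the stability of the spin splitting becomes a design target for molecular network nodes, alongside brightness.

## Methods

### Conditional dynamics and proof of Theorem 1

We use cascaded-systems theory [16]. For link operators $L_A$ and $L_B$, the no-jump Hamiltonian consists of the local non-Hermitian Hamiltonians plus $-iL_B^\dagger L_A$. Here $L_j$ is $\sqrt{\beta_j\gamma}$ times the electronic lowering operator.

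There is only one excitation, so any earlier jump precludes a herald. The transfer term can act only once. The Dyson series therefore terminates, and exactly

$$K(t)=-\sqrt{\beta_A\beta_Bh\gamma^3}\int_0^t ds\;S(t,s)\otimes W(t,s). \tag{7}$$

The operator $W(t,s)$ propagates the environment with A excited until time $s$ and B excited afterwards. By assumption 1, it contains no spin operator. The spin factor is

$$\langle a,l'|S(t,s)|k',b\rangle=O_{ak}O_{bl}^*\;e^{-i(\tilde e_k+g_b)s}\,e^{-i(g_a+\tilde e_l)(t-s)}. \tag{8}$$

For coincident axes, $a=k$ and $l=b$, so both labels are conserved. If also $b=k$, Eq. (8) is independent of $s$. Taking it outside the integral gives Eq. (2), with $X(t)\propto\int_0^tW\,ds$.

For equal lifetimes and amplitudes, the component in the span of $|x,x\rangle$ and $|y,y\rangle$ is thus $|\Phi_t\rangle$ times an environment state. The other two components are orthogonal to it. ∎

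### White frequency noise

Let the optical frequencies fluctuate independently, with Gaussian noise $\langle\xi_j(t)\xi_j(t')\rangle=\gamma_\phi\delta(t-t')$. Then

$$W=\exp\Big(-i\int_0^s\xi_A-i\int_s^t\xi_B\Big),\qquad \langle W(t,s)W^*(t,s')\rangle=e^{-\gamma_\phi|s-s'|}.$$

Consider one path $(k,b)\to(a,l)$ in Eq. (7), omitting the overlaps and the prefactor. Its detuning is $\delta=\omega_{ak}-\omega_{bl}$. Set $\Gamma_{kl}=(\gamma_k+\gamma_l)/2+\gamma_\phi$.

We average its squared amplitude over the noise and integrate over $t$. In the variables $m=\min(s,s')$, $u=|s-s'|$ and $r=t-\max(s,s')$, the result is

$$N_{kl}(\delta)=2\,\mathrm{Re}\int_0^\infty\! dm\,du\,dr\;e^{-\gamma_km-(\Gamma_{kl}+i\delta)u-\gamma_lr}=\frac{2\Gamma_{kl}}{\gamma_k\gamma_l(\Gamma_{kl}^2+\delta^2)}. \tag{9}$$

For aligned axes and equal lifetimes there are four paths of weight $1/4$, with detunings $0,0,\pm\Delta$. This gives Eq. (3).

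For the resonant paths, Eq. (9) also shows that $t=m+u+r$ is a sum of independent exponential variables. Its mean is $2/\gamma+1/\Gamma$ and its variance is $2/\gamma^2+1/\Gamma^2$.

### Proof of Theorem 2

All norms include the noise average and the integral over $t$. Define $n(\lambda)=2/[\lambda^2(\lambda+\gamma_\phi)]$ and $n_k=n(\gamma_k)=N_{kk}(0)$. Choose positive amplitudes satisfying

$$c_k^2\,|O_{kk}|^2\sqrt{n_k}=\mu\qquad(k=x,y),$$

with $\mu$ fixed by $c_x^2+c_y^2=1$.

Write the heralded vector as $M+R_1+R_2$. Here $M$ contains the two paths $(k,k)\to(k,k)$. The vector $R_1$ contains the other paths ending in $|x,x'\rangle$ or $|y,y'\rangle$. The remainder $R_2$ is orthogonal to $M$, $R_1$ and $\Phi_t$.

**Main paths.** Equation (9) gives $\|M\|^2=2\mu^2$. Both paths carry the same noise factor, so their interference term is Eq. (9) evaluated at the decay rate $\bar\gamma$. The weight of $M$ along $\Phi_t$ is therefore

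$$\mu^2\left[1+\frac{n(\bar\gamma)}{\sqrt{n_xn_y}}\right]=2\mu^2(1-\varepsilon_0).$$

**Other paths.** The norm of any path, divided by $\mu$, is

$$\left|\frac{O_{ak}O_{bl}}{O_{kk}O_{bb}}\right|\left[\frac{\gamma_b}{\gamma_l}\,\frac{\Gamma_{kl}\sqrt{\Gamma_{kk}\Gamma_{bb}}}{\Gamma_{kl}^2+\delta^2}\right]^{1/2}. \tag{10}$$

For $l\ne z$ we have $\Gamma_{kl}\le\Gamma$. For $l=z$ we have $(\gamma_b/\gamma_z)\Gamma_{kz}\le\Gamma$. Hence Eq. (10) is at most $f_Af_B\Gamma/|\delta|$, where

$$f_A=\left|\frac{O_{ak}}{O_{kk}}\right|,\qquad f_B=\left|\frac{O_{bl}}{O_{bb}}\right|\max\Big(1,\sqrt{\gamma_b/\gamma_l}\Big).$$

Since $\sqrt{\gamma_y/\gamma_x}\le1.11$, each factor is 1 for a spin-conserving step, at most $q=0.07$ for an $x\leftrightarrow y$ step, and at most 0.15 for a step to $z$. These limits allow for rounding of the tabulated overlaps.

We now apply the triangle inequality to each final state, with detunings in GHz and norms in units of $\mu$.

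*States $|x,x'\rangle$ and $|y,y'\rangle$.* Each receives three unwanted paths, of total norm at most

$$\nu\left(\frac q{0.465}+\frac q{1.082}+\frac{q^2}{0.617}\right)\le0.224\nu .$$

*States $|x,y'\rangle$ and $|y,x'\rangle$.* Each receives three detuned paths, of total norm at most

$$\nu\left(\frac1{1.547}+\frac q{0.465}+\frac q{1.082}\right)\le0.862\nu .$$

Each also receives one resonant path in which both spins flip. By Eq. (10), its norm is at most $q^2(\Gamma_{yy}/\Gamma_{xx})^{1/4}<0.005$.

*States containing $z$.* The two states with only $a=z$ have detunings above 10.15 GHz and norms below $0.032\nu$. The two with only $l=z$ have detunings above 2.87 GHz and norms below $0.112\nu$. The state $|z,z'\rangle$ has detunings above 6.19 GHz and norm below $0.015\nu$. The five squares sum to less than $0.03\nu^2$.

Together these estimates give

$$\frac{\|R_1\|}{\|M\|}\le0.224\nu,\qquad \frac{\|R_2\|^2}{\|M\|^2}\le(0.862\nu+0.005)^2+0.015\nu^2 .$$

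The weight orthogonal to $\Phi_t$ is at most $(\sqrt{\varepsilon_0}\|M\|+\|R_1\|)^2+\|R_2\|^2$. The total weight is at least $(\|M\|-\|R_1\|)^2$. Their ratio gives Eq. (4).

Finally, $n_x\ge n_y$ and $|O_{xx}|\ge|O_{yy}|$ imply $\mu\ge|O_{yy}|^2\sqrt{n_y}/2$. Restoring the prefactor of Eq. (7),

$$P\ge|O_{yy}|^4(1-0.224\nu)^2\,\beta_A\beta_BhV\ge0.93\,\beta_A\beta_BhV .\qquad∎$$

### Time-gated interference

In both two-photon protocols, heralds at emission delays $t_1,t_2$ have probability density $\tfrac12\beta_A\beta_B\gamma^2e^{-\gamma(t_1+t_2)}$. Averaging the relative phase of the two emission histories gives the fidelity $(1+e^{-\gamma_\phi\tau})/2$.

For a shared envelope, $\tau=|t_1-t_2|$ has density $\gamma e^{-\gamma\tau}$. For two independent time bins, $\tau=t_1+t_2$ has density $\gamma^2\tau e^{-\gamma\tau}$. Accepting all heralds gives the known fidelities $(1+V)/2$ and $(1+V^2)/2$ [5].

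Fidelity decreases with $\tau$, so the optimal selection is a gate $\tau<T$. To leading order, the accepted fractions are $\gamma T$ and $(\gamma T)^2/2$, and the errors are $\gamma_\phi T/4$ and $\gamma_\phi T/3$. Eliminating $T$ gives Eq. (5), with relative corrections of order $\varepsilon+\varepsilon/\Lambda$.

For the single-click protocol with bright-state population $\alpha$ and efficiency $\beta$, one similarly finds $P\simeq2\alpha\beta\gamma T$ and $\varepsilon\simeq\alpha(1-\beta)+\gamma_\phi T/4$. The optimum is $P\simeq2\beta\varepsilon^2/[\Lambda(1-\beta)]$.

### Proof of Theorem 3

Factor out $\beta_A\beta_B$ and purify each $\sigma_j$ with an environment $E_j$. We may resolve all output modes $u$, including loss modes, because a coarser measurement is a post-processing of this one.

Let $a_u\in\mathbb C^2\otimes E_A$ be the unnormalized state of node A when its photon exits in mode $u$, and define $b_u$ likewise. An outcome $u\ne v$ leaves

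$$\psi=a_u\otimes b_v+a_v\otimes b_u,\qquad p=\|\psi\|^2 .$$

Outcomes with $u=v$ leave product states and contribute nothing positive to the left side of Eq. (6).

On two copies of $\mathbb C^2\otimes E_A$, let $S_Q$ swap the qubits and $S_E$ swap the environments. Define

$$w_A=\langle a_u\otimes a_v|(S_E-S_Q)|a_u\otimes a_v\rangle,\qquad w_A^+=\max(w_A,0),$$

and similarly for B. Suppose the outcome has fidelity $f$ to a maximally entangled state $\Phi$. We claim that

$$p\,[1-6(1-f)]\le2\sqrt{w_A^+w_B^+}. \tag{11}$$

This is trivial unless $f>5/6$, which we now assume.

**Step 1.** Across the two nodes, $\psi$ has at most two Schmidt coefficients $s_1,s_2$. They satisfy $s_1^2+s_2^2=p$ and $s_1^2s_2^2=G_AG_B$, where $G_A$ and $G_B$ are the Gram determinants of $(a_u,a_v)$ and $(b_u,b_v)$.

A product state has fidelity at most $1/2$. The triangle inequality therefore gives $pf\le(s_1+s_2)^2/2$, or

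$$p\,(2f-1)\le2\sqrt{G_AG_B}. \tag{12}$$

In particular, $G_A$ and $G_B$ are positive.

**Step 2.** Let $\Pi$ project onto the span of $a_u$ and $a_v$. Let $\chi$ be the normalized environment vector $\langle\Phi|\psi\rangle$, with reduced state $\chi_A$. Since $\Pi\psi=\psi$,

$$f\le\langle\Phi\otimes\chi|\Pi|\Phi\otimes\chi\rangle=\tfrac12\mathrm{Tr}[\Pi(1\otimes\chi_A)] .$$

Some unit vector $\eta\in E_A$ therefore satisfies $\mathrm{Tr}(\Pi Q)\ge2f$, where $Q=1\otimes|\eta\rangle\langle\eta|$. The eigenvalues $\lambda_1,\lambda_2$ of $\Pi Q\Pi$ on the range of $\Pi$ lie in $[0,1]$, so

$$\lambda_1\lambda_2\ge\lambda_1+\lambda_2-1\ge2f-1 .$$

The unit vector $\zeta=(a_u\otimes a_v-a_v\otimes a_u)/\sqrt{2G_A}$ obeys $\langle\zeta|Q\otimes Q|\zeta\rangle=\lambda_1\lambda_2$ and $\langle\zeta|S_E|\zeta\rangle=w_A/G_A$. Because $S_E$ fixes the range of $Q\otimes Q$, we have $S_E\ge2Q\otimes Q-1$. Thus $w_A\ge(4f-3)G_A$, and the same holds for B.

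Combining these inequalities with Eq. (12) and $(2f-1)(4f-3)\ge1-6(1-f)$ proves Eq. (11).

**Step 3.** Sum Eq. (11) over accepted unordered pairs and apply the Cauchy–Schwarz inequality. This gives Eq. (6) with $\sum_{u,v}w_j^+$, taken over ordered pairs, in place of $C_j$. It remains to bound this sum.

Let $\rho_u^Q$ and $\rho_u^E$ be the marginals of $|a_u\rangle\langle a_u|$, and let $\rho^E=\sum_u\rho_u^E$. Then

$$w_A=\mathrm{Tr}(\rho_u^E\rho_v^E)-\mathrm{Tr}(\rho_u^Q\rho_v^Q).$$

Both traces are nonnegative, so $\sum_{u,v}w_A^+\le\mathrm{Tr}(\rho^E)^2=\mathrm{Tr}\,\sigma_A^2$.

For a Bell state times an envelope, $\sum_v|a_v\rangle\langle a_v|=\tfrac12\,1\otimes\rho^E$. Fix $u$ and write $a_u=\sqrt{p_0}|0,\eta_0\rangle+\sqrt{p_1}|1,\eta_1\rangle$ in Schmidt form, with $p_0\ge p_1$. Then $w_A$ is the expectation in $a_v$ of $1\otimes\rho_u^E-\rho_u^Q\otimes1$. The only eigenvalue of this operator that can be positive is $p_0-p_1$, on $|1,\eta_0\rangle$. Hence

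$$\sum_vw_A^+\le\tfrac12p_0\langle\eta_0|\rho^E|\eta_0\rangle\le\tfrac12\mathrm{Tr}(\rho_u^E\rho^E).$$

Summing over $u$ gives $V/2$.

To attain the bound, sort both photons into the eigenmodes of their common envelope state and perform a standard Bell measurement within each mode. The photons share a mode with probability $V$. Half of these events herald a perfect Bell state. ∎

For time bins with independent white noise, each diagonal block of $\sigma_j$ contributes $V/4$ to the purity. The noise-averaged wavepacket has squared norm $\int_0^\infty\gamma e^{-\Gamma t}dt=V$, so each off-diagonal block contributes $V^2/4$. This gives $C_j=V(1+V)/2$.

### Sensitivity estimates

Suppose the two resonant paths of the aligned model acquire small additional phases $\pm\theta(t,s)/2$, independent of the optical noise. The error amplitude is $\int_0^tW\sin(\theta/2)\,ds$. Since the correlation function of $W$ is positive, the added error is at most $\tfrac14\max_s\langle\theta^2\rangle$ to leading order, averaged over $t$.

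Excited-state spin dephasing at rate $\gamma_s$ has $\langle\theta^2\rangle=2\gamma_st$, giving $\gamma_s\langle t\rangle/2$. A splitting mismatch $d$ has $\theta=d(s-t/2)$ after the known phase is removed, giving $d^2\langle t^2\rangle/16$. The moments are $\langle t\rangle=52$ ns and $\langle t^2\rangle=3.9\times10^3$ ns² without a cavity. With $\gamma$ tripled they are 19 ns and $5.0\times10^2$ ns².

A timing error produces a rotation of B generated by the difference of its excited and ground spin Hamiltonians. For rms jitter $\sigma_t$, the leading error is $\sigma_t^2$ times the variance of $\omega_{ak}$ under the weights $|O_{ak}|^2/2$, with $k=x,y$. This variance is $(2\pi\times1.41\ \mathrm{GHz})^2$.

## Data availability

No new data were generated. All molecular parameters come from Ref. [1].

## References

1. Roggors, S. et al. A single-molecule spin-photon interface. arXiv:2605.10077 (2026).
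2. Single-molecule optical spin detection at room temperature. arXiv:2612.22258 (2026).
3. Aubele, A. et al. PIQC: Scalable distributed quantum computing via photonic integration of designed molecular quantum nodes. arXiv:2605.21204 (2026).
4. Barrett, S. D. & Kok, P. *Phys. Rev. A* **71**, 060310 (2005).
5. Wein, S. C. et al. *Phys. Rev. A* **102**, 033701 (2020); arXiv:2004.04786.
6. Ngan, K. & Sun, S. Performance analysis of different photon-mediated entanglement generation schemes under optical dephasing and spectral diffusion. arXiv:2412.09976 (2024).
7. Waas, C. et al. Remote entanglement of solid-state spin qubits integrated in broadband waveguides. arXiv:2607.12002 (2026).
8. Uysal, M. T. & Thompson, J. D. Rephasing spectral diffusion in time-bin spin-spin entanglement protocols. arXiv:2406.06497 (2024).
9. Delteil, A., Sun, Z., Fält, S. & Imamoğlu, A. *Phys. Rev. Lett.* **118**, 177401 (2017); arXiv:1701.06957.
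10. Duan, L.-M. et al. *Phys. Rev. A* **73**, 062324 (2006).
11. Vittorini, G. et al. *Phys. Rev. A* **90**, 040302 (2014).
12. Cabrillo, C., Cirac, J. I., García-Fernández, P. & Zoller, P. *Phys. Rev. A* **59**, 1025 (1999).
13. Gao, S. et al. Optimal coherent filtering for single noisy photons. *Phys. Rev. Lett.* **123**, 213604 (2019).
14. Calsamiglia, J. & Lütkenhaus, N. *Appl. Phys. B* **72**, 67 (2001); arXiv:quant-ph/0007058.
15. Liu, Y. & Plenio, M. B. High-probability heralded entanglement via repeated spin-photon phase encoding with moderate cooperativity. arXiv:2602.08834 (2026).
16. Gardiner, C. W. *Phys. Rev. Lett.* **70**, 2269 (1993); Carmichael, H. J. *Phys. Rev. Lett.* **70**, 2273 (1993).
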